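\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ST}{S\widetilde{\mathcal{T}}(F)}
\numberwithin{equation}{section}

\begin{document}

\title{A telescoping proof of the Ramond constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ip, Penner and Zeitlin showed that the monodromy constraint at a Ramond puncture is a linear equation in the odd coordinates of decorated super Teichm\"uller space. We prove this without computing the monodromy matrix: once the puncture is placed at infinity, the equation is a telescoping sum. We also show that the equations at different punctures are independent, as the dimension count requires.
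\end{abstract}

\maketitle

\section{Introduction: punctures, monodromies and the odd line}\label{sec:intro}

A super Riemann surface can have punctures of two kinds, Neveu-Schwarz (NS) and Ramond. In genus $g$, with $s=n_{NS}+n_R$ punctures, the moduli space has real odd dimension $4g-4+2n_{NS}+n_R$ (see \cite{witten}). On the other hand, the decorated super Teichm\"uller space of \cite{PZ,IPZ} has one odd coordinate for each triangle of an ideal triangulation, which makes $4g-4+2s$ in all.

Ip, Penner and Zeitlin \cite{Ramond} account for the difference by a constraint on the monodromy around each puncture. It always holds at an NS puncture. Their main theorem says that at a Ramond puncture it is equivalent to
\begin{equation}\label{intro}
\theta_1-\frac{\epsilon_1}{\sqrt{\chi_1}}\,\theta_2+\dots+(-1)^{n-1}\frac{\epsilon_1\cdots\epsilon_{n-1}}{\sqrt{\chi_1\cdots\chi_{n-1}}}\,\theta_n=0,
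\end{equation}
where $\theta_k$, $\chi_k$ and $\epsilon_k$ are the odd coordinates, cross ratios and spin signs met on the way around the puncture. Their proof finds, by induction, all entries of a product of $n$ supermatrices. It combines this with an entrywise analysis of the conjugation equation, and treats NS punctures by a separate matrix calculation.

The purpose of this note is to replace these calculations by one observation. The group fixing a puncture acts by affine maps on an odd line $\R^{0|1}$, whose coordinate we call the \emph{height}, and the constraint says that the monodromy has a fixed point on this line. An NS monodromy is a reflection, so it has one. A Ramond monodromy is a translation, so it has one only if the height is unchanged after a full turn. The $k$-th term of \eqref{intro} is the change of height across the $k$-th triangle, and the theorem follows. From earlier work we need only the definition of the coordinates.

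The model for this argument is Penner's formula for the length of a horocycle as a sum of $h$-lengths \cite{penner}. The odd invariant of three boundary points is found in Manin \cite{manin}; for its expression through differences of odd coordinates, and for the use of vectors in $\R^{2|1}$, see \cite{MD,APT}. Apart from \cite{Ramond}, the closest work is that of Musiker, Ovenhouse and Zhang \cite{MOZ1,MOZ2}. They observe that the super Ptolemy relations make the quantities $\sqrt h\,\theta$ additive at a vertex of a polygon, and they use them as the odd entries of holonomy matrices. Up to signs and a common factor, these quantities are our differences of heights.

Section \ref{sec:coord} contains the definitions. The odd line appears in Section \ref{sec:affine}, and the fixed point criterion in Section \ref{sec:mono}. In Section \ref{sec:dim} we prove the theorem. We then add a proof that the $n_R$ equations are independent, a point left implicit in \cite{Ramond}.

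\section{Coordinates and frames}\label{sec:coord}

\subsection{The supergroup $OSp(1|2)$}
Scalars lie in a real Grassmann algebra. An even scalar is called positive if its body is, and square roots are taken positive. Write
\[
U=\begin{pmatrix}a&\alpha&b\\ \gamma&f&\beta\\ c&\delta&d\end{pmatrix},\qquad
U^{st}=\begin{pmatrix}a&\gamma&c\\ -\alpha&f&-\delta\\ b&\beta&d\end{pmatrix},\qquad
J=\begin{pmatrix}0&0&1\\0&1&0\\-1&0&0\end{pmatrix},
\]
with Latin entries even and Greek entries odd. The supergroup $OSp(1|2)$ consists of the $U$ of Berezinian one with $f>0$ and $U^{st}JU=J$. Taking the bodies of $a,b,c,d$ maps it to $SL(2,\R)$. It acts on columns $v=(x,\xi,y)^T$ with $x,y$ even and $\xi$ odd, and we set
\[
e_1=(1,0,0)^T,\qquad v_\theta=(1,\theta,1)^T,\qquad e_3=(0,0,1)^T.
\]
A \emph{multiple} of a column always means a multiple by an invertible even scalar.

\subsection{The decorated space}
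The \emph{special light cone} $\cL_0$ is the orbit of $e_1$, with $v$ and $-v$ identified. The map $\pm v\mapsto(x^2,y^2,xy\,|\,x\xi,y\xi)$ identifies it with the cone of the same name in $\R^{2,1|2}$ used in \cite{PZ,Ramond}.\footnote{The action on the cone is printed in \cite{Ramond} as $X\mapsto U^{st}XU$, which corresponds to rows; replacing $U$ by $U^{st}$ gives ours. It is on columns that the matrices \eqref{moves}, taken unchanged from \cite{Ramond}, have the effect stated there. The convention of \cite{PZ} that a product of two odd matrix entries carries a minus sign alters none of our formulas.}

Let $F$ be a surface of genus $g$ with $s\geq1$ punctures and $2g-2+s>0$. Fix an ideal triangulation $\Delta$, and let $\widetilde\Delta$ be its preimage in the universal cover. A point of the \emph{decorated super Teichm\"uller space} $\ST$ is an $OSp(1|2)$-orbit of \emph{lifts}. A lift is a map from the vertices of $\widetilde\Delta$ to $\cL_0$ that is equivariant for a representation $\widehat\rho:\pi_1(F)\to OSp(1|2)$ whose projection to $PSL(2,\R)$ is Fuchsian. We denote a vertex and its image by the same letter.

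A component of $\ST$ corresponds to a spin structure, which we represent by an orientation $\omega$ of the edges of the fatgraph dual to $\Delta$. Its coordinates \cite{PZ,IPZ} are a positive even \emph{$\lambda$-length} on each of the $6g-6+3s$ edges and an odd \emph{$\mu$-invariant} on each of the $4g-4+2s$ triangles, the latter up to an overall sign.

\subsection{Frames and the lift}
We recall how the coordinates are defined in \cite{PZ,IPZ}, in the notation of \cite{Ramond}. Each positively ordered triangle $ABC$ of $\widetilde\Delta$, with $\mu$-invariant $\theta$, carries a \emph{frame} $U\in OSp(1|2)$ which puts it in \emph{standard position}:
\begin{equation}\label{standard}
UA,\ UB,\ UC\quad\text{are multiples of}\quad e_3,\ v_\theta,\ e_1\quad\text{respectively.}
\end{equation}
The frames are propagated from one initial triangle by the matrices
\begin{equation}\label{moves}
P_\theta=\begin{pmatrix}-1&\theta&1\\-\theta&1&0\\-1&0&0\end{pmatrix},\quad
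\Upsilon^\chi=\begin{pmatrix}0&0&1/\sqrt\chi\\0&1&0\\-\sqrt\chi&0&0\end{pmatrix},\quad
Z_\epsilon=\begin{pmatrix}\epsilon&0&0\\0&1&0\\0&0&\epsilon\end{pmatrix}.
\end{equation}
Namely, $BCA$ has frame $P_\theta U$, and the adjacent triangle $CDA$ has frame $Z_\epsilon\Upsilon^\chi U$. Here $\chi=\lambda_{AB}\lambda_{CD}/(\lambda_{BC}\lambda_{DA})$ is the \emph{cross ratio}, and $\epsilon$ is $-1$ if the passage from $ABC$ to $CDA$ follows $\omega$ and $+1$ otherwise. These rules are compatible with \eqref{standard}, since $P_\theta$ sends $v_\theta,e_1,e_3$ to $-e_3,-v_\theta,e_1$, while $Z_\epsilon\Upsilon^\chi$ exchanges the multiples of $e_1$ with those of $e_3$. Finally, if a deck transformation takes a triangle with frame $U'$ to one with frame $U$, its image under $\widehat\rho$ is $U^{-1}U'$.

\section{The Borel subgroup as affine transformations}\label{sec:affine}

We regard the multiples of $e_3$ as lying at infinity. The \emph{height} of a column $v=(x,\xi,y)^T$ with $x$ invertible is
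\[
\eta(v)=\xi/x\in\R^{0|1}.
\]
It is the same for all multiples of $v$. Note that $\eta(e_1)=0$ and $\eta(v_\theta)=\theta$.

\begin{Lem}\label{affine}
The elements of $OSp(1|2)$ that send $e_3$ to a multiple $re_3$ are the matrices
\[
L(r,\gamma,c)=\begin{pmatrix}r^{-1}&0&0\\ \gamma&1&0\\ c&-r\gamma&r\end{pmatrix}.
\]
Such an element acts on heights by the affine map $\eta\mapsto r(\eta+\gamma)$, of slope $r$.
\end{Lem}

\begin{proof}
When $b=\beta=0$ and $d=r$, the relation $U^{st}JU=J$ reduces to $ar=1$, $\alpha=0$, $f^2=1$ and $a\delta+f\gamma=0$. As $f>0$, this gives the stated form. The first two entries of $Uv$ are then $x/r$ and $\xi+\gamma x$.
\end{proof}

\section{Monodromies and fixed points}\label{sec:mono}

Let $A$ be a vertex of $\widetilde\Delta$ over a given puncture, and move the lift so that $A$ is a multiple of $e_3$. By Lemma \ref{affine}, the stabilizer $G_A$ of $A\in\cL_0$ consists of the matrices $L(\pm1,\gamma,c)$. It contains the monodromy $M$ around the puncture. The puncture is \emph{Ramond} if the image of $M$ in $SL(2,\R)$ has trace $2$, and \emph{NS} if it has trace $-2$. Thus $M$ acts on heights as a translation in the Ramond case and as a reflection in the NS case.

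\begin{Def}[\cite{Ramond}]\label{constraint}
The \emph{monodromy constraint} holds at the puncture if, for some $U\in G_A$, the conjugate $UMU^{-1}$ has the form $L(\pm1,0,c)$, that is, has no odd entries.
\end{Def}

\begin{Lem}\label{fixed}
The monodromy constraint holds if and only if $M$ fixes some height.
\end{Lem}

\begin{proof}
The matrices $L(\pm1,0,c)$ are exactly the elements of $G_A$ that fix the height $0$. Since $G_A$ is transitive on heights, their conjugates in $G_A$ are exactly the elements that fix some height.
\end{proof}

The reflection $\eta\mapsto-(\eta+\gamma)$ fixes $-\gamma/2$, so there is no condition at an NS puncture. The lemma also shows that the constraint depends neither on the direction of the loop nor on how $A$ was moved to infinity.

\begin{Rem}
It is essential that $U$ fix $A$. A Ramond monodromy $L(1,\gamma,c)$ has $c$ invertible, because its projection is parabolic, and it equals $VL(1,0,c)V^{-1}$ for
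\[
V=\begin{pmatrix}1&\gamma/c&0\\0&1&\gamma/c\\0&0&1\end{pmatrix}\in OSp(1|2).
\]
So the constraint is a condition on the pair $(A,M)$, not on the conjugacy class of $M$ alone.
\end{Rem}

\section{The linear equation and the dimension count}\label{sec:dim}

Let $\tau_k=AB_{k+1}B_k$, $k=1,2,\dots$, be the consecutive triangles of $\widetilde\Delta$ going counterclockwise around $A$, with $\tau_{n+1}$ reached from $\tau_1$ after one turn around the puncture. Several of $\tau_1,\dots,\tau_n$ may cover the same triangle of $F$. Let $\theta_k$ be the $\mu$-invariant of $\tau_k$, let $\chi_k$ and $\epsilon_k$ be the cross ratio and the sign of the passage from $\tau_k$ to $\tau_{k+1}$, and put $c_k=-\epsilon_k\sqrt{\chi_k}$.

\begin{Thm}[Ip--Penner--Zeitlin \cite{Ramond}]\label{main}
The puncture is Ramond if and only if $c_1\cdots c_n=1$. In that case the monodromy constraint is equivalent to each of the equations
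\begin{equation}\label{eq}
\sum_{k=1}^n\theta_k\prod_{j=1}^{k-1}c_j^{-1}=0,\qquad\qquad
\sum_{k=1}^n\theta_k\prod_{j=k}^{n}c_j=0,
\end{equation}
the first of which is \eqref{intro}.
\end{Thm}

\begin{proof}
Let $U_k$ be the frame of $\tau_k$, and move the lift so that $U_1=1$. The monodromy is then $M=U_{n+1}$, and it takes $B_{n+1}$ to $B_1$. In passing from $U_k$ to $U_{k+1}$, the vector $e_3$ undergoes
\[
e_3\ \xrightarrow{\ P_{\theta_k}\ }\ e_1\ \xrightarrow{\ \Upsilon^{\chi_k}\ }\ -\sqrt{\chi_k}\,e_3\ \xrightarrow{\ Z_{\epsilon_k}\ }\ c_ke_3 .
\]
By Lemma \ref{affine}, $U_k$ therefore acts on heights with slope $r_k=c_1\cdots c_{k-1}$. The case $k=n+1$ is the first assertion.

By \eqref{standard}, $U_k$ moves $B_k$ to height $0$ and $B_{k+1}$ to height $\theta_k$. Hence $\eta(B_{k+1})-\eta(B_k)=\theta_k/r_k$, and
\[
\sum_{k=1}^n\frac{\theta_k}{r_k}=\eta(B_{n+1})-\eta(B_1).
\]
At a Ramond puncture, $M$ acts as the translation taking $\eta(B_{n+1})$ to $\eta(B_1)$, so it fixes a height exactly when this sum vanishes. Lemma \ref{fixed} now gives the first equation, and multiplying by $c_1\cdots c_n$ gives the second.
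\end{proof}

This proves the theorem. To deduce the odd dimension, one must also know that the $n_R$ equations are independent. For this we rewrite them in terms of corners.

A corner $x$ of a triangle of $\Delta$ has \emph{$h$-length} $h_x$, the $\lambda$-length of the opposite side divided by the product of those of the two adjacent sides. Let $x_1,\dots,x_n$ be the corners at a Ramond puncture $p$, numbered as above, and set $\sigma_{x_k}=\prod_{j<k}(-\epsilon_j)$. Since $c_1\cdots c_n=1$, the rule
\begin{equation}\label{signs}
\sigma_{x_{k+1}}=-\epsilon_k\,\sigma_{x_k}
\end{equation}
holds for all $k$ modulo $n$. The definition of the cross ratio gives $\chi_k=h_{x_k}/h_{x_{k+1}}$. So the first equation in \eqref{eq}, multiplied by $\sqrt{h_{x_1}}$, reads
\begin{equation}\label{corners}
\sum_{x\text{ at }p}\sigma_x\sqrt{h_x}\;\theta_{t(x)}=0,
\end{equation}
where $t(x)$ is the triangle containing $x$. Let $w_p$ be the vector of coefficients of \eqref{corners}, indexed by the triangles of $\Delta$.

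\begin{Prop}\label{indep}
For Ramond punctures $p$ and $q$, the dot product $w_p\cdot w_q$ is zero if $p\neq q$, and is $\sum_{x\text{ at }p}h_x>0$ if $p=q$.
\end{Prop}

\begin{proof}
The dot product is the sum of $\sigma_x\sigma_y\sqrt{h_xh_y}$ over the ordered pairs $(x,y)$ of corners of a common triangle, with $x$ at $p$ and $y$ at $q$. The pairs with $x=y$ give the stated value.

If $x\neq y$, the two corners are the ends of a side. If that side has $\lambda$-length $\lambda$, the term equals $\sigma_x\sigma_y/\lambda$. Let $x',y'$ be the corners adjacent to $x,y$ across this side. The counterclockwise paths around its two ends cross it in opposite directions, so they have opposite signs $\epsilon$. By \eqref{signs}, $\sigma_{x'}\sigma_{y'}=-\sigma_x\sigma_y$. Hence these terms cancel under the involution $(x,y)\mapsto(x',y')$.
\end{proof}

Thus, for every choice of $\lambda$-lengths, the space of $\mu$-invariants is the orthogonal direct sum of the solutions of the equations \eqref{corners} and a space with basis $\{w_p\}$. The second summand is a bundle of dimension $(0|n_R)$, which realizes the \emph{Ramond decoration} of \cite{Ramond}. The constraints therefore cut out a subspace of odd dimension
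\[
4g-4+2s-n_R=4g-4+2n_{NS}+n_R
\]
in the given component of $\ST$. The equations \eqref{eq} involve the $\lambda$-lengths only through cross ratios, so the same count holds in the quotient by the group $\R_+^s$ of rescalings at the punctures.

\end{document}
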